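\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Nondegenerate spheres in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sphere is \emph{$\beta$-nondegenerate} with respect to a finite point set if none of its proper subspheres holds a $\beta$ fraction of its points. Do bounded the number of incidences between $m$ points and $n$ such 3-spheres in $\R^4$ by $O(m^{15/19+\eps}n^{16/19}+mn^{2/3})$, and conjectured an extension to all dimensions.

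We improve this bound to $O(m^{10/13+\eps}n^{11/13}+mn^{2/3})$. More generally, we show that for every $d\ge3$ the number of $\beta$-nondegenerate spheres in $\R^d$ through at least $k$ of the points is
\[
O\left(\frac{m^{d+1}}{k^{d+2+1/\lfloor d/2\rfloor-\eps}}+\frac{m^{d-1}}{k^{d-1}}\right).
\]
The conjecture has $d-1$ in place of $\lfloor d/2\rfloor$, so it is true but is not sharp in any dimension. Our exponent is optimal for $d=3$. The bound also holds for vertical paraboloids of revolution, and for these it is tight up to $k^\eps$ in every odd dimension.

The proof assigns to each incidence a complex flat that passes through the point and lies on the complexified sphere, and then partitions these flats.
\end{abstract}

\section{Introduction}
\subsection{Earlier bounds}
Let $P$ be a set of $m$ points in $\R^d$, where $d\ge3$. If $P$ lies on a circle, then any number of spheres can contain all of it, so incidence bounds for spheres need a hypothesis. The one studied here was introduced for hyperplanes by Elekes and T\'oth \cite{ET}. For $0<\beta<1$, a sphere $S$ is \emph{$\beta$-nondegenerate} if each of its proper subspheres contains fewer than $\beta|S\cap P|$ points of $P$. It is \emph{$k$-rich} if $|S\cap P|\ge k$.

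The theorem of Elekes and T\'oth, extended to all $\beta<1$ by Lund \cite{Lund}, shows after lifting to $\R^{d+1}$ that there are $O(m^{d+1}/k^{d+2}+m^d/k^d)$ spheres that are $k$-rich and $\beta$-nondegenerate. Up to arbitrarily small powers of $m$, the later bounds have the form
\begin{equation}\label{eq:rich}
O\left(\frac{m^{d+1}}{k^{\alpha}}+\frac{m^{d-1}}{k^{d-1}}\right).
\end{equation}
For $n$ spheres this corresponds to $O(m^{(d+1)/\alpha}n^{1-1/\alpha}+mn^{1-1/(d-1)})$ incidences, and the aim is to make $\alpha$ large. Apfelbaum and Sharir \cite{AS} reached $\alpha=11/2$ in $\R^3$. Do \cite{Do} reached $\alpha=19/3$ in $\R^4$, which gives
\begin{equation}\label{eq:Do}
O_{\beta,\eps}\left(m^{\frac{15}{19}+\eps}n^{\frac{16}{19}}+mn^{\frac23}\right)
\end{equation}
incidences. The conjecture in \cite{Do} is the incidence bound with $\alpha=d+2+\frac1{d-1}$, for all $d\ge3$. This is the exponent suggested by cutting $\R^d$ into cells, and it also appears in the bound of Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ} for incidence graphs with no large complete bipartite subgraph.

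In three dimensions, Zahl \cite{Zahl} went beyond this exponent under a different hypothesis. He used Lie's correspondence to turn spheres into complex lines, to which the methods of Guth and Katz \cite{GK} apply. This gives $O(n^{3/2})$ incidences between $n$ points and $n$ spheres, provided that no circle both contains many of the points and lies on many of the spheres. His work is the closest precedent for ours: the partition we use for $d=3$ takes place in the space of Lie's correspondence.

\subsection{Spheres on a convex quadric}
Our induction passes through spheres of lower dimension. It is convenient to treat all of them as flat sections of one quadric.

\begin{definition}\label{def:sphere}
Let $q$ be a positive semidefinite quadratic form on $\R^{d+1}$, and let $Q=\{q=1\}$. For $1\le e\le d-1$, an \emph{$e$-sphere of $Q$} is a set $S=\Pi\cap Q$, where $\Pi$ is an $(e+1)$-flat, $q$ is positive definite on the directions of $\Pi$, and $q<1$ somewhere on $\Pi$. Thus $S$ is an ellipsoid with affine span $\Pi$. A finite set $B\subset S$ is \emph{$\beta$-nondegenerate} if every hyperplane of $\Pi$ contains fewer than $\beta|B|$ points of $B$.
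\end{definition}

\begin{remark}\label{rmk:models}
\begin{enumerate}[(i)]
\item For $q=x_1^2+\dots+x_{d+1}^2$, stereographic projection recovers the spheres of $\R^d$ and the usual notion of nondegeneracy.
\item For $q=x_1^2+\dots+x_d^2$ the quadric is a cylinder. The map
\[
\R^{d-1}\times\R\to Q,\qquad (u,v)\mapsto\frac{(2u,\ |u|^2-1,\ v)}{|u|^2+1}
\]
sends each graph $v=a|u|^2+b\cdot u+c$ into a $(d-1)$-sphere of $Q$. We call these graphs \emph{paraboloids}, allowing $a=0$. A paraboloid is $\beta$-nondegenerate when no sphere or hyperplane of $\R^{d-1}$ contains the $u$-coordinates of a $\beta$ fraction of its points.
\item The bound in \cite{Do} is stated, with an extra term $n$, under a weaker hypothesis: $|S\cap S'\cap P|<\beta|S\cap P|$ for all distinct members $S,S'$ of the family. We call such a family \emph{weakly $\beta$-nondegenerate}. Our incidence bounds cover this case too.
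\end{enumerate}
\end{remark}

\subsection{Our results}
\subsubsection{Nondegenerate spheres in $\R^4$}
\begin{thm}\label{thm:four}
A set of $m$ points and a weakly $\beta$-nondegenerate family of $n$ 3-spheres in $\R^4$ have
\[
O_{\beta,\eps}\left(m^{\frac{10}{13}+\eps}n^{\frac{11}{13}}+mn^{\frac23}+n\right)
\]
incidences. If the spheres are $\beta$-nondegenerate, the last term can be omitted.
\end{thm}

The first term is that of \eqref{eq:Do} multiplied by $(n/m^5)^{1/247}$, and there are at most $m^5$ nondegenerate spheres. In the form \eqref{eq:rich}, the exponent rises from $19/3$ to $13/2$.

\subsubsection{Nondegenerate spheres in $\R^d$}
Theorem \ref{thm:four} is the case $d=4$ of the following result.

\begin{thm}\label{thm:all}
Let $d\ge3$ and $\alpha=d+2+1/\lfloor d/2\rfloor$. For any $m$ points in $\R^d$, the number of $k$-rich $\beta$-nondegenerate $(d-1)$-spheres is
\[
O_{d,\beta,\eps}\left(\frac{m^{d+1}}{k^{\alpha-\eps}}+\frac{m^{d-1}}{k^{d-1}}\right).
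\]
The number of incidences with a weakly $\beta$-nondegenerate family of $n$ such spheres is
\[
O_{d,\beta,\eps}\left(m^{\frac{d+1}{\alpha}+\eps}n^{1-\frac1\alpha}+mn^{1-\frac1{d-1}}+n\right),
\]
and the last term can be omitted if the spheres are $\beta$-nondegenerate. The same statements hold for paraboloids.
\end{thm}

Since $\lfloor d/2\rfloor<d-1$, this proves the conjecture of \cite{Do} with a strictly better exponent in every dimension. In $\R^3$ the incidence bound is $O(m^{2/3+\eps}n^{5/6}+mn^{1/2})$. We deduce Theorem \ref{thm:all} from a statement in which the spheres have any codimension.

\begin{thm}\label{thm:general}
Let $P$ be a set of $m$ points on $Q$, let $1\le e\le d-1$, and put $\gamma_e=1+1/\lceil e/2\rceil$. For $k\ge1$, the number of $e$-spheres of $Q$ that contain a $\beta$-nondegenerate subset of $P$ with at least $k$ points is
\[
O_{d,\beta,\eps}\left(\Big(\frac mk\Big)^{e+2}k^{-\gamma_e+\eps}+\Big(\frac mk\Big)^{e}\right).
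\]
\end{thm}

Here is the idea for 3-spheres in $\R^4$. Cutting $\R^4$ into $\lambda^4$ cells, as in \cite{Do}, leaves $m/\lambda^4$ points and $n/\lambda$ spheres in each cell. Now observe that each point of a sphere lies on a one-parameter family of complex lines contained in the complexified sphere. A generic linear condition selects finitely many of them. The selected lines form a 4-dimensional variety, in which those on a given sphere form a surface and those through a given point form a curve. Cutting this variety into $\lambda^4$ cells leaves $m/\lambda^3$ points and $n/\lambda^2$ spheres in each cell. The resulting recurrence $I(m,n)\lesssim\lambda^4I(m/\lambda^3,n/\lambda^2)$ for the number of incidences is balanced by $m^{10/13}n^{11/13}$.

\subsubsection{Lower bounds}
\begin{thm}\label{thm:lower}
Let $d\ge3$ and $1-1/d\le\beta<1$, and let $C$ be large in terms of $d$.
\begin{enumerate}[(i)]
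\item If $C\le k\le m/C$, some set of $m$ points in $\R^d$ has $\Omega_d(m^{d-1}/k^{d-1})$ spheres that are $k$-rich and $\beta$-nondegenerate. The same holds for paraboloids.
\item If $C\le k\le m^{(d-1)/(d+1)}/C$, some set of $m$ points in $\R^d$ has $\Omega_d(m^{d+1}/k^{d+2+2/(d-1)})$ paraboloids that are $k$-rich and $\beta$-nondegenerate.
\item For spheres, the bound \eqref{eq:rich} is false whenever $\alpha>d+3$.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[(i)]
\item For spheres in $\R^3$, the exponent $6$ in Theorem \ref{thm:all} is optimal.
\item For odd $d$ we have $1/\lfloor d/2\rfloor=2/(d-1)$, and beyond the range of (ii) the second term of \eqref{eq:rich} dominates. So for paraboloids Theorem \ref{thm:all} is tight up to $k^\eps$ for all $C\le k\le m/C$. A further gain for spheres in odd dimension would have to distinguish them from paraboloids.
\item For spheres in $\R^4$ the bound is tight when $k\ge m^{4/7+\eps}$, but we do not determine the best exponent. It lies between $13/2$ and $7$, and for paraboloids between $13/2$ and $20/3$.
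\end{enumerate}
\end{remark}

The loss in even dimensions arises because our flats have dimension $\lfloor(d-1)/2\rfloor$ rather than $(d-1)/2$. We have not been able to prove the following.

\begin{conjecture}
Theorem \ref{thm:all} holds with $\alpha=d+2+\frac2{d-1}$ for even $d\ge4$ as well.
\end{conjecture}

\subsection{Organization}
Section \ref{sec:cells} constructs cells in complex varieties. Section \ref{sec:bad} sets up the induction and treats spheres with a rich subsphere. Section \ref{sec:step} turns a family of flats into a recurrence. Theorems \ref{thm:general} and \ref{thm:all} are proved in Section \ref{sec:main}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

\section{Cells in a complex variety}\label{sec:cells}
The flats we use have no real structure, so real polynomial partitioning would double all dimensions and lose the gain. In this section we prove the substitute that we need, from two classical facts: Forster's isotropic position and Lelong's volume inequality. It will be applied with bounded degree inside an induction, in the manner of Solymosi and Tao \cite{ST} and of \cite{FPSSZ}.

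Varieties are complex, projective and possibly reducible. The degree of a variety is the sum of the degrees of its components. Grassmannians and products carry their Pl\"ucker and Segre embeddings. In spaces of bounded dimension, the following have bounded degree when they are formed from varieties of bounded degree: intersections, projections, fibres, singular loci, loci where the fibre dimension jumps, and the variety of $j$-flats contained in a given variety. This is standard, and follows from quantifier elimination over $\C$.

\begin{lem}\label{lem:regular}
Let $E$ be a nonempty finite subset of a variety $\Omega\subset\PP^M$ of degree at most $D_0$, and let $\Psi$ be any function from the positive integers to themselves. There are an integer $D$ with $D_0\le D=O_{M,D_0,\Psi}(1)$ and an irreducible $W\subset\Omega$ of degree at most $D$ such that $|E\cap W|\ge|E|/D$, and every subvariety $W'\subsetneq W$ of degree at most $\Psi(D)$ contains at most $|E\cap W|/\Psi(D)$ points of $E$.
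\end{lem}
\begin{proof}
Start with $D=D_0$ and a component $W$ of $\Omega$ containing at least $|E|/D_0$ points of $E$. If some $W'$ violates the conclusion, one of its components contains more than $|E\cap W|/\Psi(D)^2$ points of $E$. Replace $W$ by that component and $D$ by $D\Psi(D)^2$. The dimension drops, so this happens at most $M$ times.
\end{proof}

The next lemma is due to Forster \cite{Forster} and Barthe \cite{Barthe}. We include the proof because we need it for complex vectors with repetitions.

\begin{lem}\label{lem:forster}
Let $v_1,\dots,v_N$ be nonzero vectors in $\C^H$, with fewer than $N/H$ of them in any linear hyperplane. Then there is an invertible matrix $G$ such that the unit vectors $u_a=Gv_a/\|Gv_a\|$ satisfy $\sum_a|\langle u_a,w\rangle|^2=N/H$ for every unit vector $w$.
\end{lem}
\begin{proof}
Assume $\|v_a\|=1$, and put $\phi(G)=\frac1N\sum_a\log\|Gv_a\|$ for $G\in SL_H(\C)$. By compactness there are $\rho>0$ and $\theta<1/H$ such that, for every unit vector $w$, at most $\theta N$ indices have $|\langle v_a,w\rangle|<\rho$. We may take $\theta N$ to be an integer. Let $s$ be the largest singular value of $G$, and take for $w$ a corresponding right singular vector. Then $\|Gv_a\|\ge\rho s$ for at least $(1-\theta)N$ indices, and $\|Gv_a\|\ge s^{1-H}$ for all indices. Hence $\phi(G)\ge(1-\theta H)\log s+(1-\theta)\log\rho$, so $\phi$ attains its minimum at some $G$. Differentiating $\phi(\exp(tB)G)$ at $t=0$ gives $\sum_a\langle Bu_a,u_a\rangle=0$ for every traceless Hermitian $B$. Thus $\sum_au_au_a^*$ is a scalar matrix, and its trace is $N$.
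\end{proof}

\begin{lem}\label{lem:cells}
Let $Z\subset\PP^M$ be irreducible of dimension $z$ and degree at most $D$. Let $E$ be a finite set, $\omega:E\to Z$ a map, and $\lambda$ a positive integer. Suppose that each form of degree $\lambda$ not vanishing on $Z$ vanishes at $\omega(a)$ for fewer than $|E|/\binom{\lambda+M}{M}$ elements $a\in E$. Then there are disjoint subsets of $E$, called cells, such that
\begin{enumerate}[(i)]
\item the cells cover at least half of $E$;
\item each cell has $O_M(|E|/\lambda^z)$ elements;
\item if $Y\subset Z$ is a subvariety of dimension at most $i$, then $\omega^{-1}(Y)$ meets $O_M(D\deg(Y)\lambda^i)$ cells.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ be the dimension of the space of forms of degree $\lambda$ modulo those vanishing on $Z$. Then $H\le\binom{\lambda+M}M$, and a finite projection of $Z$ onto $\PP^z$ shows that $H\ge\binom{\lambda+z}z\ge\lambda^z/z!$. A basis of this space embeds $Z$ in $\PP^{H-1}$. By hypothesis, Lemma \ref{lem:forster} applies to vectors representing the images of the $\omega(a)$. After a change of basis, these images are represented by unit vectors $u_a$ as in that lemma. If $w$ is a unit vector and $\|u_a-w\|\le1$, then $|\langle u_a,w\rangle|\ge1/2$. Therefore
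\begin{equation}\label{eq:mass}
\#\{a\in E:\|u_a-w\|\le1\}\le4|E|/H.
\end{equation}

Let $Y\subset Z$ be irreducible of dimension $i$. The cone $\hat Y\subset\C^H$ over its image has dimension $i+1$ and degree $\lambda^i\deg Y$. Let $\kappa$ be the volume of the unit ball in $\C^{i+1}$. The part of $\hat Y$ in the ball of radius $r$ about the origin has $(2i+2)$-dimensional volume $\deg(\hat Y)\kappa r^{2i+2}$. By Lelong's inequality, the part in a ball of radius $r$ about any point of $\hat Y$ has volume at least $\kappa r^{2i+2}$. For both facts see \cite[\S15]{Chirka}. Comparing disjoint balls of radius $1/8$ with the ball of radius $9/8$, we find that
\begin{equation}\label{eq:pack}
\text{a $\tfrac14$-separated set of unit vectors in $\hat Y$ has at most $9^{2i+2}\lambda^i\deg Y$ elements.}
\end{equation}
The constant here does not depend on $H$.

Choose a maximal $\frac14$-separated subset of the $u_a$, and assign each $a$ to a member within distance $1/4$ of $u_a$. By \eqref{eq:pack} for $Z$, this divides $E$ into at most $t=9^{2z+2}D\lambda^z$ classes. The cells are the classes with at least $|E|/(2t)$ elements. Then (i) is clear, and (ii) follows from \eqref{eq:mass}.

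For (iii) we may assume that $Y$ is irreducible. By \eqref{eq:pack}, the vectors $u_a$ with $\omega(a)\in Y$ are covered by $O_M(\lambda^i\deg Y)$ balls of radius $1/4$ centred at unit vectors. A cell that meets one of these balls lies in the concentric ball of radius $3/4$. By \eqref{eq:mass}, that ball contains at most $8t/H=O_M(D)$ cells.
\end{proof}

\section{Spheres with a rich subsphere}\label{sec:bad}
Fix $d$, $\beta$ and $0<\eps<1$. From now on all constants may depend on them, but not on $q$. For real $1\le k\le m$, an \emph{$(m,k)$-configuration} consists of a quadric $Q$ as in Definition \ref{def:sphere}, a set $P\subset Q$ of at most $m$ points, a set $\cS$ of $e$-spheres of $Q$, and for each $S\in\cS$ a $\beta$-nondegenerate set $P_S\subset P\cap S$ with $k\le|P_S|<2k$. A \emph{flag} is a pair $(p,S)$ with $p\in P_S$. Let $N_e(m,k)$ be the largest possible size of $\cS$, and put
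\[
T_1(m,k)=\Big(\frac mk\Big)^{e+2}k^{-\gamma_e+\eps},\qquad T_2(m,k)=\Big(\frac mk\Big)^e,\qquad F_e=T_1+T_2.
\]
By dyadic summation over $k$, Theorem \ref{thm:general} is equivalent to $N_e=O(F_e)$. We prove this by induction on $e$. Note that $F_e\ge1$. Since $P_S$ spans the same flat as $S$, we have $N_e(m,k)\le m^{e+2}$, which is enough when $k$ is bounded.

For $e=1$ the spheres are ellipses, and three points lie on at most one of them. Project to a generic plane, which creates no new incidences. By the theorem of Pach and Sharir \cite{PS}, in the form given in \cite[Chapter 3]{Sheffer}, $m$ points and $n$ irreducible plane curves of bounded degree have $O(m^{3/5}n^{4/5}+m+n)$ incidences if no three of the points lie on two of the curves. Hence $N_1=O(m^3/k^5+m/k)=O(F_1)$.

\begin{lem}\label{lem:descent}
Let $B$ be a finite subset of a sphere of $Q$, with $|B|>2\beta^{-d}$. Then for some $f\ge1$, an $f$-sphere in the span of $B$ contains a $\beta$-nondegenerate subset of $B$ with at least $\beta^d|B|$ points.
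\end{lem}
\begin{proof}
As long as a hyperplane of the span of the current set contains a $\beta$ fraction of that set, pass to the points in this hyperplane. This happens at most $d$ times. The final set has more than two points, so it is not collinear. Its span contains a chord of the original sphere, and so meets $Q$ in an $f$-sphere with $f\ge1$.
\end{proof}

Call $S\in\cS$ \emph{$\eta$-bad} if some hyperplane of its span contains more than $\eta k$ points of $P_S$, and \emph{$\eta$-good} otherwise.

\begin{lem}\label{lem:bad}
Let $e\ge2$, and assume Theorem \ref{thm:general} for spheres of smaller dimension. For every $\eta>0$, an $(m,k)$-configuration has $O_\eta(F_e(m,k))$ spheres that are $\eta$-bad.
\end{lem}
\begin{proof}
We may assume $\eta k>2\beta^{-d}$. By Lemma \ref{lem:descent}, each bad sphere contains an $f$-sphere $S'$, with $1\le f<e$, that carries a $\beta$-nondegenerate set of at least $\beta^d\eta k$ points of $P$. For each $f$ there are $O_\eta(F_f(m,k))$ such $S'$.

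Suppose that $S\in\cS$ contains $S'$. Choose $e-f$ points of $P_S$ one at a time, each outside the span of $S'$ and the earlier points. There are at least $((1-\beta)k)^{e-f}$ ways to do so, and each of them determines $S$. So $S'$ lies on $O((m/k)^{e-f})$ members of $\cS$. Finally, $(m/k)^{e-f}F_f\le F_e$ because $\gamma_f\ge\gamma_e$.
\end{proof}

\section{Dividing the flags by means of flats}\label{sec:step}
Let $\bar Q\subset\PP^{d+1}$ be the complex quadric $q(x_1,\dots,x_{d+1})=x_0^2$. For a sphere $S$ of $Q$, let $\bar\Pi_S$ be its complex projective span, and put $\bar S=\bar\Pi_S\cap\bar Q$. This is a smooth irreducible quadric of dimension $e$.

\begin{definition}
A \emph{chart} for a set $E$ of flags is a variety $V$ of $j$-flats contained in $\bar Q$, for some $j\ge0$, such that for every $(p,S)\in E$ the set $\{L\in V:p\in L\subset\bar S\}$ is finite and nonempty. We fix one element $L(p,S)$ of this set, and write
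\[
V_S=\{L\in V:L\subset\bar S\},\qquad V_p=\{L\in V:p\in L\}.
\]
\end{definition}

We say that $(m,k)$ \emph{reduces with factors $(a_1,a_2)$} if there are $1\le k'\le m'\le m$ and $R>0$ such that
\[
N_e(m,k)\le R\,N_e(m',k')\qquad\text{and}\qquad R\,T_i(m',k')\le a_iT_i(m,k)\quad(i=1,2).
\]
When reductions are composed, their factors multiply.

\begin{lem}\label{lem:chart}
Let $e\ge2$. For all $D_1,\lambda_0\ge2$ and $\delta>0$ there are $\eta>0$ and $C$ with the following property. Take an $(m,k)$-configuration with $n\ge\max(C,N_e(m,k)/2)$ spheres, all of them $\eta$-good. Let $E$ be a set of at least $nk/D_1$ flags, and let $V$ be a chart for $E$ of degree at most $D_1$. Then there are integers $x,y\ge0$ and $c\ge1$ such that:
\begin{enumerate}[(i)]
\item There are an irreducible $Z\subset V$ of dimension $x+y+c$ and degree at most $C$, and a set $E_1\subset E$ of at least $nk/C$ flags, such that for each $(p,S)\in E_1$ the flat $L(p,S)$ is a smooth point of $Z$, $\dim(Z\cap V_S)\ge x$ and $\dim(Z\cap V_p)\ge y$.
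\item For some $\lambda\in[\lambda_0,C]$, the pair $(m,k)$ reduces with factors
\[
\left(\lambda^{\,y+x(\gamma_e-\eps)-c(e+1)+\delta},\ \ \lambda^{\,y-c(e-1)+\delta}\right).
\]
\end{enumerate}
\end{lem}
\begin{proof}
For each integer $D$, choose an integer $\lambda(D)\ge\lambda_0$ large in terms of $D$ and $\delta$. Then choose $\Psi(D)$ large in terms of $D$ and $\lambda(D)$. The constants written $O_D(1)$ below do not depend on these choices. Only boundedly many values of $D$ can occur, and $\eta$ and $C$ are chosen last, to suit all of them.

\medskip
\noindent\textbf{Choosing the variety:} Identify a flag $(p,S)\in E$ with the triple $(p,\bar\Pi_S,L(p,S))$. These triples lie in the variety
\[
\Omega=\{(p,\Pi,L): p\in L\subset\Pi,\ L\in V\},
\]
where $\Pi$ ranges over the $(e+1)$-flats of $\PP^{d+1}$. Its degree is bounded in terms of $D_1$. Lemma \ref{lem:regular} gives $D\ge D_1$ and an irreducible $W\subset\Omega$. Put $\lambda=\lambda(D)$.

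Let $\cP$, $\cG$ and $Z$ be the projections of $W$ to the three factors. Let $\cX\subset\cG\times Z$ and $\cY\subset\cP\times Z$ be its projections to two of the pairs of factors. All of these are irreducible of degree $O_D(1)$. Define
\[
x=\dim\cX-\dim\cG,\qquad y=\dim\cY-\dim\cP,\qquad z=\dim Z,\qquad c=z-x-y.
\]
Consider the triples of $W$ for which $L$ is singular on $Z$, or the fibre $\cX_\Pi$ has dimension more than $x$, or the fibre $\cY_p$ has dimension more than $y$. They form a proper subvariety of degree $O_D(1)$, which contains at most half of $E\cap W$. Let $E_1$ be the rest of $E\cap W$, so that $|E_1|\ge nk/(2D^2)$. For a flag of $E_1$, the fibres $\cX_{\bar\Pi_S}\subset Z\cap V_S$ and $\cY_p\subset Z\cap V_p$ have dimensions exactly $x$ and $y$, and degree $O_D(1)$. This proves (i), apart from the inequality $c\ge1$.

\medskip
\noindent\textbf{The inequality $c\ge1$:} Consider the fibre product
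\[
\mathcal F=\{(p,\Pi,L):(\Pi,L)\in\cX,\ (p,L)\in\cY\}\subset\Omega,
\]
and an irreducible component $\mathcal F_0$ through some flag $(p,S)\in E_1$. Since $Z$ is smooth at $L(p,S)$, the diagonal of $Z\times Z$ is locally cut out by $z$ equations there. Hence
\[
\dim\mathcal F_0\ge\dim\cX+\dim\cY-z=\dim\cP+\dim\cG-c.
\]
By the definition of a chart, the projection $\mathcal F_0\to\cP\times\cG$ has a finite fibre over $(p,\bar\Pi_S)$. So its image has the same dimension as $\mathcal F_0$.

Suppose that $c\le0$. Then the projection is onto, so every point of $\cP$ lies in every flat of $\cG$. If only one sphere occurs in $E_1$, then $|E_1|<2k$. Otherwise all the points occurring in $E_1$ lie in a proper subflat of the span of each sphere occurring in $E_1$, and so $|E_1|\le\eta nk$. Both cases contradict $|E_1|\ge nk/(2D^2)$ when $C$ is large and $\eta$ is small.

\medskip
\noindent\textbf{Counting in the cells:} A form of degree $\lambda$ not vanishing on $Z$ cuts out a proper subvariety of $W$ of degree $O_{D,\lambda}(1)$. By the choice of $\Psi$, Lemma \ref{lem:cells} therefore applies to the map $(p,S)\mapsto L(p,S)$ on $E_1$. Apply part (iii) of that lemma to $Z$ and to the fibres of $\cX$ and $\cY$. We obtain $A=O_D(1)$ such that:
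\begin{itemize}
\item $|E_1|\ge nk/A$, and the cells cover at least half of $E_1$;
\item there are at most $A\lambda^z$ cells, each with at most $A|E_1|/\lambda^z$ flags;
\item each sphere occurs in at most $A\lambda^x$ cells, and each point in at most $A\lambda^y$ cells.
\end{itemize}
Put
\[
m'=8A^2m\lambda^{y-z},\qquad k_1=\frac{k}{8A^2\lambda^x}.
\]
Since $z>y$ and $\lambda$ is large, $m'\le m$. At most $\lambda^z/(8A)$ cells involve more than $m'$ distinct points, and together they hold at most $|E_1|/8$ flags. Discard these cells. For a remaining cell $U$, let $B_{S,U}=\{p:(p,S)\in U\}$. The sets $B_{S,U}$ with fewer than $k_1$ points account for at most $An\lambda^xk_1\le|E_1|/8$ flags. Discard these too.

At least $|E_1|/4$ flags remain. Each remaining set $B_{S,U}$ has size in $[k_1,2k)$. It is $\beta$-nondegenerate, because $S$ is $\eta$-good and we may assume $\eta k<\beta k_1$. The sizes fall into $O_D(\log\lambda)$ dyadic ranges. So for some cell $U$ and some $k'\ge k_1$, the number of spheres with $k'\le|B_{S,U}|<2k'$ is
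\[
\Omega_D\left(\frac{nk}{k'\lambda^z\log\lambda}\right).
\]
A nondegenerate set has at least three points, so $1\le k'\le m'$, and these spheres form an $(m',k')$-configuration. Thus
\[
N_e(m,k)\le2n\le R\,N_e(m',k'),\qquad R=O_D(\lambda^z\log\lambda)\,\frac{k'}k.
\]
Both $k'T_1(m',k')$ and $k'T_2(m',k')$ decrease with $k'$, so
\[
R\,T_i(m',k')\le O_D(\lambda^{y+c}\log\lambda)\,T_i(m',k_1).
\]
Finally, $m'/k_1=64A^4\lambda^{-c}m/k$. Substituting this and the value of $k_1$ into $T_1$ and $T_2$ gives (ii), once $\lambda$ is so large that $\lambda^\delta$ absorbs the factor $O_D(\log\lambda)$.
\end{proof}

\section{Point-sphere incidences}\label{sec:main}
We use two charts. In the first, the flats are the points themselves, which amounts to the usual partition of space. This is efficient enough unless the spheres are hypersurfaces in the variety that carries the points. In that case we switch to flats of the largest dimension that a complexified sphere contains.

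Recall that for a nondegenerate quadratic form on $\C^r$ and $2j\le r$, the isotropic subspaces of dimension $j$ form a nonempty projective variety of dimension
\[
g(j,r)=j(r-j)-\binom{j+1}2;
\]
see \cite[Lecture 22]{Harris}.

\begin{prop}\label{prop:step}
Let $e\ge2$, and assume Theorem \ref{thm:general} for spheres of smaller dimension. For all $0<\delta\le1/2$ and $\lambda_0\ge2$ there is $C$ such that both of the following hold whenever $N_e(m,k)>CF_e(m,k)$.
\begin{enumerate}[(a)]
\item For some $\lambda\in[\lambda_0,C]$, the pair $(m,k)$ reduces with factors $(\lambda^e,\lambda^{\delta-1})$.
\item For some $\lambda\in[\lambda_0,C]$, the pair $(m,k)$ reduces with factors $(\lambda^{\delta-\eps},\lambda^\delta)$.
\end{enumerate}
\end{prop}
\begin{proof}
We will apply Lemma \ref{lem:chart} at most twice. The first application has $D_1=2$, and in the second $D_1$ is bounded in terms of the constant given by the first. Let $\eta$ be small enough for both. Take a configuration with $N_e(m,k)$ spheres and delete the $\eta$-bad ones. By Lemma \ref{lem:bad}, if $C$ is large then $n\ge N_e(m,k)/2>C/2$ spheres remain.

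To prove (b), it suffices to find a chart for which
\begin{equation}\label{eq:goal}
y\le e-1\qquad\text{and}\qquad y+x\gamma_e\le c(e+1).
\end{equation}
Indeed, the second exponent in Lemma \ref{lem:chart}(ii) is then at most $\delta$. The first is at most $\delta-\eps$; this is immediate for $x\ge1$, and for $x=0$ it follows from $y\le e-1$.

\medskip
\noindent\textbf{The chart of points:} Let $E$ be the set of all flags, $j=0$ and $V=\bar Q$. Then $V_p=\{p\}$ and $V_S=\bar S$, so Lemma \ref{lem:chart} gives $y=0$, $x\le e$ and $c\ge1$. As $\gamma_e\le2$, part (a) follows.

If $c\ge2$, then \eqref{eq:goal} holds because $x\gamma_e\le2e$. If $x\le e-1$, it holds because
\[
x\gamma_e\le e-1+\frac{e-1}{\lceil e/2\rceil}\le e+1.
\]
The remaining case is $c=1$ and $x=e$. Lemma \ref{lem:chart}(i) then provides a variety $Z\subset\bar Q$ of dimension $e+1$ and bounded degree, and a set $E_1$ of $\Omega(nk)$ flags. For each of these flags, $p$ is a smooth point of $Z$, and $\bar S\subset Z$ since $\bar S$ is irreducible of dimension $e$.

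\medskip
\noindent\textbf{The chart of isotropic flats:} In this remaining case, put $j=\lfloor e/2\rfloor$ and $g=g(j,e)$. A $j$-flat through a point $p\in Q$ that lies in $\bar Q$ is the closure of $p+U$, where $U$ is a $q$-isotropic subspace of dimension $j$. For $(p,S)\in E_1$ we need three dimensions.
\begin{enumerate}[(1)]
\item The $j$-flats through $p$ in $\bar S$ correspond to the isotropic subspaces of the tangent space $T_p\bar S$, on which $q$ is nondegenerate. They form a variety of dimension $g$.
\item The orthogonal group of $\bar S$ acts transitively on its points. Counting pairs of a point and a flat through it, we see that the $j$-flats in $\bar S$ form a variety of dimension $g+e-j$.
\item The $j$-flats through $p$ in $Z$ form a variety of dimension at most $g+j$. To see this, note that $U$ lies in $T=T_pZ$. This space has dimension $e+1$ and contains $T_p\bar S$, so $q$ has rank at least $e$ on it. If the rank is $e+1$, the bound is $g(j,e+1)=g+j$. Otherwise $q|_T$ has a one-dimensional kernel $K$. The subspaces $U$ not containing $K$ are graphs of linear maps to $K$ from isotropic $j$-dimensional subspaces of $T_p\bar S$, and form a family of dimension $g+j$. Those containing $K$ form a family of dimension $g(j-1,e)=g+3j-e-1<g+j$.
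\end{enumerate}
Let $V$ be the intersection of the variety of $j$-flats in $Z$ with a generic linear subspace of codimension $g$ in Pl\"ucker space. Its degree is bounded. There are only finitely many flags, so we may assume that this subspace meets all the varieties in (1)--(3) in the expected dimension. By (1), $V$ is a chart for $E_1$. By (2) and (3), $\dim V_S\le e-j$ and $\dim V_p\le j$ for all $(p,S)\in E_1$.

Apply Lemma \ref{lem:chart} to $E_1$ and $V$. The new integers satisfy $x\le e-j=\lceil e/2\rceil$, $y\le j\le e-1$ and $c\ge1$. Hence
\[
y+x\gamma_e\le\lfloor e/2\rfloor+\lceil e/2\rceil+1=e+1\le c(e+1),
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The case $e=1$ was settled in Section \ref{sec:bad}, so let $e\ge2$. Reduction (b) gains on $T_1$ and may lose slightly on $T_2$. We repair this loss with a few reductions of type (a).

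Let $C_a$ be the constant of Proposition \ref{prop:step} for $\delta=1/2$ and $\lambda_0=2$. Next put $\delta=\eps/(8e)$, choose $\lambda_0$ so that $C_a^e\lambda_0^{-\eps/4}\le1/2$ and $\lambda_0^{-\delta}\le1/2$, and let $C_b$ be the constant for these values. For $M\ge1$, let $K_M$ be the supremum of $N_e/F_e$ over $1\le k\le m\le M$. It is finite.

Take such a pair with $N_e(m,k)>C_bF_e(m,k)$, and apply (b) with its parameter $\lambda\in[\lambda_0,C_b]$. Then apply (a) repeatedly, with the first choice of constants, and let $\mu$ be the product of the parameters of these later steps. Stop when $\mu\ge\lambda^{4\delta}$, or when the current pair satisfies $N_e\le C_aF_e$. Each parameter lies in $[2,C_a]$, so the process stops, with $1\le\mu\le C_a\lambda^{4\delta}$. The composite reduction has factors
\[
a_1=\lambda^{\delta-\eps}\mu^e\le C_a^e\lambda^{-\eps/4}\le\tfrac12,\qquad a_2=\lambda^\delta\mu^{-1/2}.
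\]
If $\mu\ge\lambda^{4\delta}$, then $a_2\le\lambda^{-\delta}\le1/2$, and so $N_e(m,k)\le\frac12K_MF_e(m,k)$. Otherwise the last pair satisfies $N_e\le C_aF_e$ and $a_2\le C_b$, so $N_e(m,k)\le C_aC_bF_e(m,k)$. We conclude that $K_M\le\max(K_M/2,C_aC_b)$. Hence $K_M\le C_aC_b$ for every $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Remark \ref{rmk:models} we may work with $(d-1)$-spheres of a quadric $Q$. Since $\alpha=d+1+\gamma_{d-1}$, the first statement is Theorem \ref{thm:general} with $e=d-1$.

Now take a weakly $\beta$-nondegenerate family of $n$ spheres, and let $2/\beta<k\le m$. For each $k$-rich member $S$, apply Lemma \ref{lem:descent} to $S\cap P$, with $\beta^{1/d}$ in place of $\beta$. This gives an $f$-sphere $S'\subset S$, where $1\le f\le d-1$, carrying a $\beta^{1/d}$-nondegenerate set of at least $\beta|S\cap P|$ points of $P$. No other member of the family contains $S'$, so the map $S\mapsto S'$ is injective. Theorem \ref{thm:general}, summed over $f$, shows that the family has $O(m^{d+1}/k^{\alpha-\eps}+m^{d-1}/k^{d-1})$ members that are $k$-rich. Put
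\[
k_0=\frac3\beta+\left(\frac{m^{d+1}}n\right)^{\frac1{\alpha-\eps}}+\frac m{n^{1/(d-1)}}.
\]
The spheres with fewer than $k_0$ points give at most $nk_0$ incidences. As $d-1\ge2$, those with between $2^ik_0$ and $2^{i+1}k_0$ points give $O(2^{-i}nk_0)$. The total is $O(nk_0)$, which is the stated bound after renaming $\eps$. If the spheres are $\beta$-nondegenerate, then $n\le m^{d+1}$, and the first term dominates $n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
The constructions in (ii) and (iii) are versions of the familiar grids of Elekes \cite{Elekes} and Valtr \cite{Valtr}. We write $e=d-1$ and $[K]=\{1,\dots,K\}$, and use the fact that a nonzero polynomial of degree at most two vanishes at no more than $2K^{e-1}$ points of $[K]^e$. Generic points can be added to bring a set up to exactly $m$ points.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) We may assume that $k$ is an integer. Take $\lfloor m/k\rfloor$ generic lines through the origin of $\R^d$, and $k$ points other than the origin on each. Any $d-1$ of the lines span a hyperplane with exactly $(d-1)k$ of the points. A $(d-2)$-flat in this hyperplane contains at most $d-2$ of the lines, and at most one point of each other line. An ellipsoid contains at most two points of each line. In both cases the fraction of the points is less than $1-1/d$ when $k$ is large. So we have $\Omega_d((m/k)^{d-1})$ hyperplanes that are $\beta$-nondegenerate as paraboloids. Inversion about a generic point turns them into $\beta$-nondegenerate spheres.

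(ii) Let $K=\lceil k^{1/e}\rceil$ and $t=\lfloor m/((2e+1)K^{e+2})\rfloor\ge1$. Take the points $[K]^e\times[(2e+1)tK^2]$ and the paraboloids
\[
v=a|u|^2+b\cdot u+c,\qquad a\in[t],\quad b\in[tK]^e,\quad c\in[tK^2].
\]
Each contains one point above every $u\in[K]^e$, so it is $k$-rich, and it is $\beta$-nondegenerate because $2/K<\beta$. Their number is $(tK)^{e+2}=\Omega_d\big((m/k)^{e+2}k^{-1-2/e}\big)$, as required.

(iii) Fix $\tau>0$, let $K$ be large, and put $t=\lceil K^{e-1+\tau}\rceil$. Take the points $[K]^e\times[(e+1)tK]$ and the hyperplanes $v=b\cdot u+c$ with $b\in[t]^e$ and $c\in[tK]$. After a generic inversion these become $\beta$-nondegenerate spheres with $k=K^e$ points each. Here $m/k=\Theta(K^{e+\tau})$, and the number of spheres is $t^{e+1}K=\Theta(K^\tau(m/k)^e)$. The second term of \eqref{eq:rich} is $(m/k)^e$, and the first is $\Theta\big(K^{2e+2\tau-e(\alpha-d-1)}(m/k)^e\big)$. So \eqref{eq:rich} forces $\alpha\le d+3+\tau/e$. Now let $\tau\to0$.
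\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} R.~Apfelbaum and M.~Sharir. Non-degenerate spheres in three dimensions. \emph{Combin. Probab. Comput.}, 20:503--512, 2011.
\bibitem{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.
\bibitem{Chirka} E.~M.~Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.
\bibitem{Do} T.~Do. Nondegenerate spheres in four dimensions. arXiv:1810.01043, 2018.
\bibitem{Elekes} G.~Elekes. Sums versus products in number theory, algebra and Erd\H{o}s geometry. In \emph{Paul Erd\H{o}s and his Mathematics II}, pages 241--290, 2002.
\bibitem{ET} G.~Elekes and C.~D.~T\'oth. Incidences of not-too-degenerate hyperplanes. In \emph{Proc. 21st Symposium on Computational Geometry}, pages 16--21, 2005.
\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.}, 65:612--625, 2002.
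\bibitem{FPSSZ} J.~Fox, J.~Pach, A.~Sheffer, A.~Suk and J.~Zahl. A semi-algebraic version of Zarankiewicz's problem. \emph{J. Eur. Math. Soc.}, 19:1785--1810, 2017.
\bibitem{GK} L.~Guth and N.~H.~Katz. On the Erd\H{o}s distinct distances problem in the plane. \emph{Ann. of Math.}, 181:155--190, 2015.
\bibitem{Harris} J.~Harris. \emph{Algebraic Geometry: A First Course}. Springer, 1992.
\bibitem{Lund} B.~Lund. Two theorems on point-flat incidences. \emph{Comput. Geom.}, 92:101681, 2021.
\bibitem{PS} J.~Pach and M.~Sharir. On the number of incidences between points and curves. \emph{Combin. Probab. Comput.}, 7:121--127, 1998.
\bibitem{Sheffer} A.~Sheffer. \emph{Polynomial Methods and Incidence Theory}. Cambridge University Press, 2022.
\bibitem{ST} J.~Solymosi and T.~Tao. An incidence theorem in higher dimensions. \emph{Discrete Comput. Geom.}, 48:255--280, 2012.
\bibitem{Valtr} P.~Valtr. Strictly convex norms allowing many unit distances and related touching questions. Manuscript, 2005.
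\bibitem{Zahl} J.~Zahl. Sphere tangencies, line incidences, and Lie's line-sphere correspondence. arXiv:2002.11677, 2020.
\end{thebibliography}

\end{document}
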